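\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\Rightarrow}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kA}{\mathfrak{A}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\sy}[1]{\mathsf{#1}}

\begin{document}

\title{A direct proof of sized-types based termination
with matching on defined symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Blanqui and Roux used higher-order semantic labelling to extend sized-types
based termination (SBT) to rewrite systems that match on defined symbols. We
give a short, self-contained proof of their theorem. Computability is defined
first, without sizes. The size of a computable term is then defined by
recursion, with the same equation for constructors and defined symbols.

The proof needs no labelling, no model of the rewrite system and no
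stratification of types, and it removes the finiteness and extensivity
hypotheses. We also show that the original statement needs a positivity
condition on the defined symbols that are matched.
\end{abstract}

\section{Introduction}

Sized types go back to Hughes, Pareto and Sabry \cite{hps} and to Gim\'enez
\cite{gim}. A type $B^a$ contains the terms of type $B$ of size at most $a$,
and a definition terminates if typing shows that sizes decrease in recursive
calls. Blanqui adapted the method to rewriting \cite{b04,b18}.

The usual correctness proofs build the interpretation of $B$ in transfinitely
many stages, and the size of a term is the stage at which it appears. In
\cite{b18}, the stages are generated by size functions attached to
constructors. These functions must be strictly extensive on recursive
arguments, and the annotations of left-hand sides must have a minimality
property.

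Blanqui and Roux \cite{br} proved that defined symbols may contribute to the
size of a pattern too, as in the rule $(x+y)+z\to x+(y+z)$. Their proof uses
semantic labelling \cite{zan}. It translates rewriting and $\beta$-reduction
into a second-order system, builds a presheaf model from realizable functions,
applies Hamana's labelling theorem \cite{ham}, translates the result again, and
concludes with the General Schema. We know of no other proof of their theorem.

In this paper, we prove it with three short lemmas and one induction, using no
external result. The idea is to give the two roles of stages to two different
notions. Well-foundedness comes from a definition of computability that ignores
sizes. The size of a computable term is then the least ordinal that is at least
the sizes of its reducts and at least the value predicted by the annotation of
its head symbol. Sizes thus never grow under reduction, and patterns give lower
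bounds on them, whichever symbols they contain. Since no induction relies on a
term being bigger than its arguments, extensivity is not needed.

Several ingredients are borrowed. Lemma~\ref{lem-cand} is Girard's argument
\cite{gir}. Accessible arguments and the shape of the final induction come from
the General Schema \cite{bjo}, and our successor relation is a case of the one
used by Fuhs and Kop \cite{fk}. Interpreting a term through its reducts comes
from predictive labelling \cite{hm} and is also used in \cite{br}. Equations
relating the size of a term to those of its reducts and arguments are derived
from the stages in \cite{b18}. Our contribution is to take such an equation as
the definition of size, for all symbols at once.

One correction is necessary. The main theorem of \cite{br} (Theorem~7 there)
requires strict positivity of constructors only. Read literally, it is false
(Appendix~\ref{app-cex}). We prove it with this requirement applied to every
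symbol that is matched. First-order systems are not affected.

\smallskip
{\bf Outline.} Section~\ref{sec-prelim} fixes notations. Section~\ref{sec-sbt}
recalls SBT and states the theorem, which Section~\ref{sec-ord} reduces to a
criterion without size expressions. Section~\ref{sec-size} defines sizes and
Section~\ref{sec-proof} proves the criterion. The appendices, on which the
proof does not depend, give counterexamples and treat higher-order size
algebras.

\section{Preliminaries}
\label{sec-prelim}

{\bf Terms and rules.} We consider simply-typed $\lambda$-terms over a set
$\cF$ of typed symbols, with a countably infinite set of variables of each
type. The letters $B,C$ denote base types. The type of a symbol is written
$f:T_1\A\dots\A T_n\A B$. The \emph{first-order case} is the one where, for
every symbol, all the $T_i$ are base types.

A \emph{rule} has the form $f\,l_1\dots l_n\to r$, where both sides have the
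base type $B$ and the free variables of $r$ occur in $\vec l$. Given a set
$\cR$ of rules, $\to$ is the union of $\beta$-reduction and rewriting with
$\cR$, matching being syntactic. A \emph{reduct} is a one-step reduct. A symbol
is \emph{defined} if it heads a left-hand side, and is a \emph{constructor}
otherwise. A term is \emph{neutral} if it has the form $x\,\vec u$ or
$(\lambda x.t)\,v\,\vec u$. If $t$ is neutral then so is $t\,v$, and every
reduct of $t\,v$ is obtained by reducing $t$ or $v$.

\smallskip
{\bf Accessible arguments.} Base types are equipped with a well-founded
quasi-ordering. The $i$-th argument of $f:\vec T\A B$ is \emph{accessible} if
$T_i=\vec U\A C$, where $C\le B$ and every base type occurring in $\vec U$ is
strictly smaller than $B$. A symbol is \emph{strictly positive} if all its
arguments are accessible. For constructors, this amounts to the validity and
strict positivity conditions of \cite{br}.

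\section{Sized-types based termination}
\label{sec-sbt}

{\bf Size algebra.} Sizes range over $\kA=\omega_1$. In the first-order case
with $\to$ finitely branching, one may take $\kA=\omega$ instead. \emph{Size
expressions} are first-order terms over a signature interpreted in $\kA$,
together with $\infty$, which absorbs any expression containing it. We write
$a\nu$ for the value of $a$ under a valuation $\nu$ in $\kA$. The value of
$\infty$ is $\infty$, which lies above all ordinals. Expressions are ordered in
such a way that $a\le b$ implies $a\nu\le b\nu$.

\smallskip
{\bf Annotated types.} These are built with $\A$ from the types $B^a$.
Subtyping is generated by $B^a\le B^b$ for $a\le b$, with $\A$ contravariant on
the left and covariant on the right. For a simple type $T$, we define $T^a$ by
$(U\A V)^a=U^\infty\A V^a$. Every symbol has an annotated type
\[f:T_1^{e_1}\A\dots\A T_n^{e_n}\A B^{f^\cA(\vec\alpha)},\]
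where $e_i$ is either a variable $\alpha_i$ or $\infty$, and $f^\cA$ is either
$\infty$ or an expression in the variables $e_i$. We also write $f^\cA$ for the
function on $\kA^n$ that it denotes. In \cite{br}, the arguments annotated by
$\infty$ are the parameters of defined symbols and the non-recursive arguments
of constructors. For a constructor, $f^\cA$ is the successor of the maximum of
its size variables, or $0$ if it has none.

\smallskip
{\bf Termination criterion.} Let $\ge_\cF$ be a well-founded quasi-ordering on
symbols. Each $f$ comes with a measure $\zeta_f$, which ignores parameters and
maps $\kA^n$ to a well-founded poset depending only on the class of $f$.

Consider a rule $f\,\vec l\to r$, with $\vec l$ built from variables and
applied symbols. Let $\vec a=\sigma(\vec l)$, where $\sigma(x)=x$ and
$\sigma(g\,\vec m)=g^\cA(\sigma(\vec m))$, missing arguments counting as $0$.
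Let $\Gamma$ give each variable $x:T$ of $\vec l$ the type $T^x$ or $T^\infty$.
We say that $\cR$ \emph{SB-terminates} if, for every rule,
\[\Gamma\vdash r:B^{f^\cA(\vec a)}\]
is derivable from the usual rules for variables, abstraction, application and
subtyping, and the following rule for symbols. The type of $g$ may be
instantiated with argument sizes $\vec b$ if $g<_\cF f$, or if $g\simeq_\cF f$
and $\zeta_g(\vec b\nu)<\zeta_f(\vec a\nu)$ for all $\nu$.

The definition in \cite[Sect.~4]{br} is a special case. It obtains the
derivation by type inference, checks comparisons in a sound syntactic ordering,
and requires $g$ to be fully applied when $g\simeq_\cF f$. With defined symbols
in $\vec l$, two points must be made precise.
\begin{itemize}
\item[(P)] Outside the first-order case, the symbols occurring in $\vec l$ are
strictly positive, whether they are constructors or not.
\item[(U)] The annotation $\infty$ stands for an unknown size. Thus
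$f^\cA(\vec a)\ne\infty$ unless $f^\cA=\infty$, and a comparison in which some
$a_i$ or $b_i$ is $\infty$ must hold for all elements of $\kA$ put in these
places.
\end{itemize}
Condition (P) is the correction announced above. Convention (U) is already used
in the proof in \cite{br}, which takes $\vec a$ free of $\infty$ when
$f^\cA\ne\infty$ and compares only expressions other than $\infty$.
Appendix~\ref{app-cex} shows that neither can be dropped.

\begin{theorem}\label{thm-main}
Assume {\rm(P)} and {\rm(U)}, and that the functions $f^\cA$ and $\zeta_f$ are
monotonic for every defined symbol $f$. If $\cR$ SB-terminates, then $\to$
terminates.
\end{theorem}

This covers Theorems 4, 5 and 7 of \cite{br}. We do not need finitely many
constructors per type, nor the extensivity and precedence conditions of
Theorem~5 there. Finite branching is needed only if one chooses $\kA=\omega$.

\section{Annotating types with ordinals}
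\label{sec-ord}

Size expressions play no part in the proof, so we evaluate them once and for
all. From now on, annotations are elements of $\kA\cup\{\infty\}$, and every
symbol $f$ with $n$ arguments has:
\begin{itemize}
\item a \emph{bound} $f^\cA$, which is a monotonic function $\kA^n\to\kA$ or
the constant $\infty$;
\item a \emph{rank} $\rho_f$, which is a monotonic function from $\kA^n$ to the
ordinals.
\end{itemize}
Tuples are compared componentwise. No positivity assumption is made.

\smallskip
{\bf Typing.} For an ordinal $\kappa$, the relation $\Gamma\vdash_\kappa t:T$
is generated by the usual rules for variables, abstraction, application and
subtyping, together with
\[
\frac{\rho_g(\vec c)<\kappa\ \text{ and }\ g^\cA(\vec c)\le b\
\text{ for all }\vec c\in\kA^n\text{ such that }\vec c\le\vec b}
{\Gamma\vdash_\kappa g:T_1^{b_1}\A\dots\A T_n^{b_n}\A C^b}\quad\text{(sym)}
\]

{\bf Patterns.} Let $\nu$ map variables to $\kA$. The set $\acc(l)$ of
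\emph{accessible variables} of a term $l$ and its \emph{lower size}
$\sigma_\nu(l)$ are defined as follows.
\begin{itemize}
\item $\acc(x)=\{x\}$ and $\sigma_\nu(x)=\nu(x)$.
\item For $l=g\,m_1\dots m_k$, let $I$ be the set of accessible positions
$i\le k$ of $g$. Then $\acc(l)=\bigcup_{i\in I}\acc(m_i)$. If $g^\cA=\infty$,
then $\sigma_\nu(l)=0$. Otherwise $\sigma_\nu(l)=g^\cA(\vec d)$, where
$d_i=\sigma_\nu(m_i)$ for $i\in I$ and $d_i=0$ for $i\notin I$.
\item In all other cases, $\acc(l)=\emptyset$ and $\sigma_\nu(l)=0$.
\end{itemize}

\begin{theorem}\label{thm-ord}
The relation $\to$ terminates if, for every rule $f\,\vec l\to r$ of type $B$
and every $\nu$,
\[\Gamma_\nu\vdash_{\rho_f(\vec s)}r:B^{f^\cA(\vec s)},\]
where $\vec s=\sigma_\nu(\vec l)$ and $\Gamma_\nu$ gives the type $T^{\nu(x)}$
to each variable $x:T$ in $\bigcup_i\acc(l_i)$.
\end{theorem}

\begin{proof}[of Theorem~\ref{thm-main} from Theorem~\ref{thm-ord}]
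In the first-order case, declare all base types equivalent, leaving the
annotations unchanged. Then, in every case, the symbols occurring in $\vec l$
are strictly positive, and all the variables of $\vec l$ are accessible. For a
constructor, let $\rho_f=0$. For a defined symbol, let $\rho_f(\vec c)=1+\xi$,
where $\xi$ is the ordinal rank of the pair (class of $f$, $\zeta_f(\vec c)$)
in the lexicographic ordering. These functions are monotonic.

Fix a rule and a valuation $\nu$. By induction on $l_i$, we have $s_i=a_i\nu$
whenever $a_i\ne\infty$. So $f^\cA(\vec s)=f^\cA(\vec a)\nu$ by (U). Evaluate
under $\nu$ every annotation in the derivation of
$\Gamma\vdash r:B^{f^\cA(\vec a)}$. The usual rules remain valid, and
$\Gamma_\nu(x)$ is a subtype of the evaluated $\Gamma(x)$. It remains to check
(sym) for a symbol $g$ used with argument sizes $\vec b$. Let
$\vec c\le\vec b\nu$. Then $g^\cA(\vec c)\le g^\cA(\vec b)\nu$, either because
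the right-hand side is $\infty$ or by monotonicity. The inequality
$\rho_g(\vec c)<\rho_f(\vec s)$ is clear if $g$ is a constructor or
$g<_\cF f$. Otherwise $\zeta_g(\vec c)<\zeta_f(\vec s)$, by (U) and the
monotonicity of $\zeta_g$, and it follows again.\qed
\end{proof}

{\bf Example.} Let $\sy{N}<\sy{L}$ be the types of numbers and lists, let
$\sy{map}:(\sy{N}\A\sy{N})\A\sy{L}\A\sy{L}$, and consider the rules
\[
\begin{array}{rcl}
\sy{map}\,F\,\sy{nil}&\to&\sy{nil}\\
\sy{map}\,F\,(\sy{cons}\,x\,y)&\to&\sy{cons}\,(F\,x)\,(\sy{map}\,F\,y)\\
\sy{map}\,F\,(\sy{map}\,G\,y)&\to&\sy{map}\,(\lambda x.F\,(G\,x))\,y
\end{array}
\]
Take $\sy{nil}^\cA=0$ and
$\sy{cons}^\cA(c,d)=\sy{map}^\cA(c,d)=\rho_{\sy{map}}(c,d)=d+1$, with rank $0$
for constructors. In the last two rules, the left-hand side has rank and bound
$\nu(y)+2$. The recursive call has rank $\nu(y)+1$, and the right-hand side has
type $\sy{L}^{\nu(y)+2}$.

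\section{Size of computable terms}
\label{sec-size}

An infinite reduction involves only countably many rules, symbols and types,
and the hypothesis of Theorem~\ref{thm-ord} passes to subsystems. We may
therefore assume that there are countably many terms.

\begin{definition}[Computability]
The \emph{successors} of a term $t$ of base type are its reducts and, if
$t=f\,\vec t$, the terms $t_i\,\vec v$ of base type such that $i$ is accessible
and $\vec v$ are computable. A term of base type is \emph{computable} if no
infinite sequence of successors starts from it. A term $t$ of arrow type is
\emph{computable} if $t\,v$ is computable for every computable $v$.
\end{definition}

This is a definition by induction on base types. Indeed, a sequence of
successors starting at type $B$ stays in types $C\le B$, and the types of the
terms $\vec v$ that it uses are built from base types strictly smaller than
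$B$. A term of base type is computable iff all its successors are. Hence:
\begin{equation}\label{eq-comp}
\text{$f\,\vec t:B$ is computable iff its reducts and accessible arguments
are.}
\end{equation}

\begin{definition}[Size]
For a computable term $t$ of type $\vec U\A C$ with $\vec U$ non-empty, let
$|t|=\sup\{|t\,\vec v|:\vec v\text{ computable}\}$. For a computable term $t$
of base type, let
\begin{equation}\label{eq-size}
|t|=\sup\bigl(\{|u|:t\to u\}\cup H\bigr).
\end{equation}
Here $H$ is empty unless $t=f\,\vec t$ with $f^\cA\ne\infty$. In that case
$H=\{f^\cA(\vec d)\}$, where $d_i=|t_i|$ if $i$ is accessible and $d_i=0$
otherwise.
\end{definition}

The right-hand side of (\ref{eq-size}) depends only on the sizes of the
successors of $t$, so this is a well-founded recursion. If $\kA=\omega_1$, all
suprema are countable and sizes belong to $\kA$. If $\kA=\omega$, the suprema
in (\ref{eq-size}) are finite and all arguments of symbols have base type. In
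both cases, computable terms that can be arguments of a symbol have their size
in $\kA$.

Annotated types are interpreted by sets of terms of the underlying simple type:
\[
\I{B^a}=\{t\text{ computable}:|t|\le a\},\qquad
\I{T\A U}=\{t:t\,v\in\I{U}\text{ for all }v\in\I{T}\}.
\]
By induction on a simple type $T$, the set $\I{T^a}$ consists of the computable
terms of type $T$ of size at most $a$. Moreover, $T\le U$ implies
$\I{T}\subseteq\I{U}$.

\begin{lemma}\label{lem-cand}
Let $T$ and $U$ be annotated types.
\begin{enumerate}
\item The terms of $\I{T}$ terminate.
\item $\I{T}$ is closed under reduction.
\item A neutral term belongs to $\I{T}$ if all its reducts do. In particular,
$\I{T}$ contains the variables of its type.
\item If $u[v/x]\in\I{U}$ for all $v\in\I{T}$, then $\lambda x.u\in\I{T\A U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove 1--3 by induction on $T$. At base type, they follow from
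(\ref{eq-size}) and two facts: reducts are successors, and a neutral term has
no other successors. Let $T=V\A W$. For 1, if $t\in\I{T}$ then $t\,x\in\I{W}$
for a variable $x$, so $t$ terminates. For 2, $t\to t'$ implies
$t\,v\to t'\,v$. For 3, let $t$ be neutral with its reducts in $\I{T}$. We show
$t\,v\in\I{W}$ for $v\in\I{V}$ by induction on $v$ along $\to$. The term $t\,v$
is neutral. Its reducts $t'\,v$ are in $\I{W}$ by assumption, and its reducts
$t\,v'$ by induction.

For 4, taking $v=x$ shows that $u$ terminates, and by 2 the hypothesis passes
to the reducts of $u$. For $v\in\I{T}$, the reducts of the neutral term
$(\lambda x.u)\,v$ are $u[v/x]$ and terms $(\lambda x.u')\,v$ or
$(\lambda x.u)\,v'$. Conclude by 3 and induction on $(u,v)$ along $\to$.\qed
\end{proof}

\begin{lemma}\label{lem-pat}
Let $l$ be an argument of a symbol, with $l\theta$ computable. Then $x\theta$
is computable for all $x\in\acc(l)$. If $\nu(x)=|x\theta|$ for these variables,
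then $\sigma_\nu(l)\le|l\theta|$.
\end{lemma}

\begin{proof}
By induction on $l$. The only non-trivial case is $l=g\,m_1\dots m_k$. Choose
variables $\vec y$ such that $t=(l\theta)\,\vec y$ has base type. Variables are
computable, so $t$ is computable and $|t|\le|l\theta|$. By (\ref{eq-comp}),
$m_i\theta$ is computable for each accessible $i\le k$. The induction
hypothesis gives the first claim and $\sigma_\nu(m_i)\le|m_i\theta|$ for these
$i$. Then $\sigma_\nu(l)\le|t|$ by (\ref{eq-size}) and the monotonicity of
$g^\cA$.\qed
\end{proof}

\section{Correctness of the criterion}
\label{sec-proof}

A \emph{call} is a term $g\,\vec u$ of base type whose arguments are
computable. Its rank is $\rho_g(|\vec u|)$, where
$|\vec u|=(|u_1|,\dots,|u_n|)$. The call is \emph{good} if it is computable and
$|g\,\vec u|\le g^\cA(|\vec u|)$.

\begin{lemma}\label{lem-sound}
Assume that all calls of rank smaller than $\kappa$ are good. If
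$\Gamma\vdash_\kappa t:T$ and $x\theta\in\I{\Gamma(x)}$ for all $x$ in
$\Gamma$, then $t\theta\in\I{T}$.
\end{lemma}

\begin{proof}
By induction on the derivation. Variables, application and subtyping are
immediate, and abstraction is Lemma~\ref{lem-cand}(4). For (sym), let
$u_i\in\I{T_i^{b_i}}$ for each $i$. Then $g\,\vec u$ is a call with
$|\vec u|\le\vec b$. By the premise, its rank is smaller than $\kappa$, so it
is good, and $|g\,\vec u|\le g^\cA(|\vec u|)\le b$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-ord}]
We show that every call $f\,\vec t$ is good, by induction on its rank and then
on $\vec t$ along $\to$. Let $B$ be its type and $b=f^\cA(|\vec t|)$. It
suffices to show that every reduct of $f\,\vec t$ belongs to $\I{B^b}$. Indeed,
$f\,\vec t$ is then computable by (\ref{eq-comp}), and its size is at most $b$
by (\ref{eq-size}) and the monotonicity of $f^\cA$. There are two kinds of
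reducts.
\begin{itemize}
\item The reduct is $f\,\vec t'$, where one argument has been reduced. By
Lemma~\ref{lem-cand}(2), it is a call and $|\vec t'|\le|\vec t|$. Its rank is
thus at most that of $f\,\vec t$, so it is good by induction. Its size is at
most $f^\cA(|\vec t'|)\le b$.
\item The reduct is $r\theta$, where $f\,\vec l\to r$ is a rule and
$\vec t=\vec l\theta$. By Lemma~\ref{lem-pat}, we can set $\nu(x)=|x\theta|$
for the accessible variables of $\vec l$. Then $x\theta\in\I{\Gamma_\nu(x)}$,
and $\vec s=\sigma_\nu(\vec l)\le|\vec t|$. Since
$\rho_f(\vec s)\le\rho_f(|\vec t|)$, all calls of rank smaller than
$\rho_f(\vec s)$ are good by induction. Lemma~\ref{lem-sound} gives
$r\theta\in\I{B^{f^\cA(\vec s)}}\subseteq\I{B^b}$.
\end{itemize}
Now take $\kappa$ above all the values of all the $\rho_g$. Every term $t:T$
satisfies $\Gamma\vdash_\kappa t:T^\infty$, with all annotations equal to
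$\infty$. By Lemma~\ref{lem-sound} with the identity substitution, $t$ is
computable. Hence it terminates.\qed
\end{proof}

{\bf Conclusion.} Once sizes are defined after computability, matching on
defined symbols needs no argument beyond the one for constructors. The same
proof serves the first-order and the higher-order case. Like the main theorem
of \cite{br}, it does not cover non-strictly positive constructors, nor
polymorphic or dependent types.

\appendix

\section{Counterexamples}
\label{app-cex}

{\bf Without (P).} We adapt Mendler's non-termination argument \cite{men}. Take
base types $\sy{N}<\sy{O}$, the strictly positive constructors $\sy{0}:\sy{N}$,
$\sy{o}:\sy{O}$ and $\sy{lim}:(\sy{N}\A\sy{O})\A\sy{O}$, and three defined
symbols:
\[
\begin{array}{l@{\qquad}rcl}
\sy{g}:\sy{O}^\alpha\A\sy{N}^{\alpha+1}&\sy{g}\,\sy{o}&\to&\sy{0}\\
\sy{h}:\sy{N}^\alpha\A\sy{O}^\infty&\sy{h}\,(\sy{g}\,y)&\to&y\\
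\sy{ap}:\sy{N}^\infty\A\sy{O}^\alpha\A\sy{O}^\infty&
\sy{ap}\,x\,(\sy{lim}\,F)&\to&F\,x
\end{array}
\]
The system is finite, its right-hand sides have the required types, and there
is no recursive call. The only matched defined symbol is $\sy{g}$, whose bound
is monotonic, strictly extensive and different from $\infty$. So all the stated
hypotheses of \cite[Theorem~7]{br} hold. Yet, with
$w=\lambda x.\sy{ap}\,x\,(\sy{h}\,x)$ and $d=\sy{g}\,(\sy{lim}\,w)$,
\[
\sy{ap}\,d\,(\sy{h}\,d)\to\sy{ap}\,d\,(\sy{lim}\,w)\to w\,d\to
\sy{ap}\,d\,(\sy{h}\,d).
\]
Theorem~\ref{thm-ord} rejects the second rule, because $y$ is not accessible.

\smallskip
{\bf Without (U).} Take the constructors $\sy{0}$ and $\sy{s}$ of $\sy{N}$, and
a rule $\sy{g}\,x\to\sy{0}$ with $\sy{g}^\cA=\infty$. If $y<\infty$ counted as
a decrease of the first argument, the rule
$\sy{f}\,(\sy{g}\,x)\,y\to\sy{f}\,y\,y$ would be accepted. It rewrites
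$\sy{f}\,(\sy{g}\,\sy{0})\,(\sy{g}\,\sy{0})$ to itself.

If $\sy{k}^\cA(\vec a)=\infty$ were allowed with $\sy{k}^\cA(\alpha)=\alpha$,
the rules $\sy{k}\,(\sy{g}\,x)\to\sy{s}\,(\sy{g}\,x)$ and
$\sy{h}\,(\sy{s}\,x)\to\sy{h}\,(\sy{k}\,x)$ would be accepted. They loop on
$\sy{h}\,(\sy{s}\,(\sy{g}\,\sy{0}))$.

\section{Higher-order size algebras}
\label{app-ho}

To build its model, Section~8 of \cite{br} uses $\lambda$-terms as size
expressions, so that the size of a function is a function. This is not part of
the definition of SB-termination, and Theorem~\ref{thm-main} does not need it.
Our proof nevertheless allows bounds of this kind. We interpret them by
monotonic functionals, as in \cite{pol}, in place of the realizable functions
of \cite{br}.

For each base type $B$, fix an ordinal $D_B$ of uncountable cofinality. Let
$D_{T\A U}$ be the set of monotonic maps $D_T\to D_U$, ordered pointwise. Every
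$D_T$ has a least element $0$ and countable suprema. For $f:\vec T\A B$, let
$f^\cA$ be $\infty$ or an element of $D_{\vec T\A B}$, and let $\rho_f$ be a
monotonic map from $\prod_iD_{T_i}$ to the ordinals. For instance, with
$D_{\sy{N}}=\omega_1$ and $D_{\sy{O}}=\omega_2$, one can take
$\sy{lim}^\cA(F)=(\sup_cF(c))+1$.

A valuation $\nu$ now maps each variable of type $T$, free or bound, into
$D_T$. Bound variables are named apart. Let $[t]\nu$ be the value of $t$ when
each $g$ is read as $g^\cA$, and $\infty$ if $t$ contains a symbol with
$g^\cA=\infty$. Define $\sigma_\nu$ as before, an ordinal standing for a
constant function at arrow types.

\begin{theorem}
The relation $\to$ terminates if, for every rule $f\,\vec l\to r$ and every
$\nu$, with $\vec s=\sigma_\nu(\vec l)$:
\begin{itemize}
\item the free variables of $r$ belong to $\bigcup_i\acc(l_i)$, and
$[r]\nu\le f^\cA(\vec s)$;
\item for every maximal application $g\,m_1\dots m_k$ in $r$, we have
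$\rho_g(\vec c)<\rho_f(\vec s)$ for all $\vec c$ such that $c_i\le[m_i]\nu$ for
$i\le k$.
\end{itemize}
\end{theorem}

\begin{proof}
Keep computability and (\ref{eq-size}), but at arrow types let
\[|t|(d)=\sup\{|t\,v|:v\text{ computable},\ |v|\le d\}.\]
Sizes are defined by induction on base types and then along successors, since
the terms to which an accessible argument is applied involve only smaller base
types. Let $S_e$ be the set of computable terms of a given type with size at
most $e$. At arrow types, $t\in S_e$ iff $t\,v\in S_{e(d)}$ for all $d$ and all
$v\in S_d$, where $\infty(d)=\infty$. With this equivalence, the proof of
Lemma~\ref{lem-cand} applies to the sets $S_e$. The proof of
Lemma~\ref{lem-pat} is unchanged, because variables have size $0$ and sizes are
monotonic functions.

In the induction of Section~\ref{sec-proof}, it remains to replace
Lemma~\ref{lem-sound}. Assume that the calls of rank smaller than
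$\rho_f(\vec s)$ are good. Let $t$ be a subterm of $r$, applications of symbols
being taken maximal, and let $\nu'$ agree with $\nu$ on the variables of
$\vec l$. We show by induction on $t$ that $t\theta\in S_{[t]\nu'}$ whenever
$x\theta\in S_{\nu'(x)}$ for the free variables $x$ of $t$. This is immediate
for a variable. For an application not headed by a symbol, it follows from the
equivalence above, and for an abstraction from Lemma~\ref{lem-cand}(4). Let
$t=g\,\vec m$, and let $\vec v$ be computable terms such that
$g\,(\vec m\theta)\,\vec v$ has base type. By induction and the second
hypothesis, this term is a call of rank smaller than $\rho_f(\vec s)$. So it is
good, and $t\theta\in S_{[t]\nu'}$ by the monotonicity of $g^\cA$.

Thus $r\theta\in S_{f^\cA(\vec s)}$, and all calls are good. The same induction
on an arbitrary term then shows that it is computable.\qed
\end{proof}

\end{document}
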